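\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Mob}{\mathcal{M}}
\newcommand{\ZK}{\mathcal{Z}_K}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[The least total Betti number of a moment-angle complex]
{Integral M\"obius transform and the least total Betti number of a moment-angle complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a simplicial complex of dimension $n-1$ with $m$ vertices. Cao--L\"u and Ustinovsky showed that the moment-angle complex $\ZK$ has total Betti number at least $2^{m-n}$. We improve this bound, for every $K$ and over every field, by a factor of order $\min\{m/n,\sqrt m\}$. For $n\ll m\ll n^2$ we show that the least total Betti number is $(1+o(1))\frac mn2^{m-n}$. We also show that no bound of order $\frac mn2^{m-n}$ holds throughout the range $m\le n^{12}$. As an application, we sharpen the Halperin--Carlsson inequality for free subtorus actions on $\ZK$ and $\R\ZK$.
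\end{abstract}

\maketitle

\section{Introduction}

We fix a field $\kk$ of any characteristic and write $[m]=\{1,\dots,m\}$. The letter $K$ stands for a simplicial complex of dimension $n-1$ on $[m]$, and every element of $[m]$ is assumed to be a vertex of $K$. The moment-angle complex $\ZK$ and the real moment-angle complex $\R\ZK$ have the same total Betti number
$$\beta(K)=\sum_i\dim_\kk H^i(\ZK;\kk)=\sum_i\dim_\kk H^i(\R\ZK;\kk),$$
which is also the sum of the Betti numbers of the Stanley--Reisner ring of $K$ (see \cite[Section 4]{cl}). Let $\beta(m,n)$ be the least value of $\beta(K)$ for given $m$ and $n$.

Cao and L\"u \cite{cl} used a $\Z/2\Z$-valued M\"obius transform to prove that $\beta(m,n)\geq2^{m-n}$. We work with its integral lift
$$\Mob_K(J)=\sum_{\tau\in K,\ \tau\subseteq J}(-1)^{|\tau|}\qquad(J\subseteq[m]),$$
and put $\|\Mob_K\|=\sum_J|\Mob_K(J)|$. The first result determines the least possible order of this norm for $n\ge2$.

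\begin{thm}\label{t:order}
Every $K$ satisfies
$$\beta(K)\geq\|\Mob_K\|\geq10^{-6}\min\Big\{\frac mn,\sqrt m\Big\}\,2^{m-n}.$$
Conversely, $\beta(m,n)\le2\frac mn2^{m-n}$ for all $m\ge n\ge1$, and for all $m\geq n\geq2$ some $K$ has $\|\Mob_K\|\le4\min\{\frac mn,\sqrt m\}\,2^{m-n}$.
\end{thm}

Thus $\beta(m,n)$ has the order of $\frac mn2^{m-n}$ whenever $m\le n^2$. Inside this range we find the optimal constant.

\begin{thm}\label{t:asymp}
If $m/n^2\to0$, then $\beta(m,n)\geq(1-o(1))\frac{m-n}{n}2^{m-n}$. If moreover $m/n\to\infty$, then
$$\beta(m,n)=(1+o(1))\,\frac mn\,2^{m-n}.$$
\end{thm}

One would like a lower bound of order $\frac mn2^{m-n}$ with no restriction on $m$. Such a bound holds in each fixed dimension, but not with an absolute constant.

\begin{thm}\label{t:range}
\begin{enumerate}
\item For each $n$ there is $c_n>0$ with $\beta(m,n)\geq c_nm2^m$ for all $m\ge n$.
\item There is a sequence of pairs $(m,n)$ with $m\le n^{12}$ along which $\beta(m,n)=o(\frac mn2^{m-n})$.
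\end{enumerate}
\end{thm}

\begin{rem}
The bound $2^{m-n}$ was obtained independently by Ustinovsky \cite{u}. Dai and Yu \cite{dy1} showed that it is attained only by joins of simplices and boundaries of simplices, which forces $m\le2n$. They asked for the minimizing complexes in general \cite[Question 3]{dy1}, and left the value of $\beta(m,n)$ open for $m>2n$. In that range a theorem of Boocher and Seiner \cite{bs} gives $\frac32\cdot2^{m-n}$. Other refinements replace $m-n$ by the projective dimension of the face ring, or $n$ by the least size of a facet (see \cite{u,dy2} and the references there). For Cohen--Macaulay complexes they return $2^{m-n}$. We know of no earlier bound in terms of $m$ and $n$ that gains an unbounded factor in all dimensions.
\end{rem}

These estimates strengthen the main theorem of \cite{cl}, which asserts that $\beta(K)\geq2^r$ in the following situation.

\begin{thm}\label{t:action}
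Suppose that a rank $r$ subtorus of $T^m$ $($resp.\ subgroup of $(\Z_2)^m)$ acts freely on $\ZK$ $($resp.\ $\R\ZK)$ through the coordinatewise action. Then
$$\beta(K)\geq\max\Big\{1,\ 10^{-6}\min\Big\{\frac mn,\sqrt m\Big\}\Big\}\,2^r,$$
and $\beta(K)\geq(1-o(1))\frac rn2^r$ as $m/n^2\to0$. If also $m/n\to\infty$, the last bound is asymptotically attained by free actions with $r=m-n$.
\end{thm}

\begin{cor}\label{c:all}
If $m\geq10^{12}16^n$, then $\beta(K)\geq2^r$ for every continuous almost free action of $T^r$ on $\ZK$, whether or not it comes from $T^m$.
\end{cor}

\begin{rem}
Halperin \cite{h} and Carlsson \cite{ca} conjectured that a free action of $T^r$ (resp.\ $(\Z_p)^r$) on a finite complex forces its total Betti number in characteristic $0$ (resp.\ $p$) to be at least $2^r$. Walker \cite{w} proved the analogue for graded free resolutions over polynomial rings in characteristic different from $2$. A recent preprint of VandeBogert \cite{v} proves Carlsson's conjecture for $p=2$. The case of arbitrary torus actions on moment-angle complexes is listed as open in \cite{ls}. Corollary~\ref{c:all} covers all but finitely many $K$ in each dimension, but we do not settle that case in general. Nor do we determine the order of $\beta(m,n)$ when both $n$ and $m/n^2$ tend to infinity.
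\end{rem}

Section~\ref{s2} collects the facts we need about full subcomplexes and the Fourier expansion of $\Mob_K$. All lower bounds are proved in Section~\ref{s3}, and the complexes giving the upper bounds are built in Section~\ref{s4}. Group actions are treated in Section~\ref{s5}.

\section{Integral M\"obius transform and Betti numbers}\label{s2}

\subsection{Random full subcomplexes}
For a simplicial complex $X$ let $h(X)=\dim_\kk\widetilde H_*(X;\kk)$, so that $h(\{\emptyset\})=1$. Let $X_J$ be the full subcomplex on the vertices lying in $J$. Expectations refer to a set $J$ containing each vertex independently with probability $1/2$. Put $b(X)=\E\,h(X_J)$.

Hochster's formula (see \cite[Section 4]{cl}) says that $\beta(K)=2^mb(K)$. Up to sign, $\Mob_K(J)$ is the reduced Euler characteristic of $K_J$. Hence
\begin{equation}\label{e:phipsi}
\varphi(K):=2^{n-m}\|\Mob_K\|\ \le\ \psi(K):=2^{n-m}\beta(K)=2^nb(K).
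\end{equation}
The Mayer--Vietoris sequence gives
\begin{equation}\label{e:mv}
h(X\cup X')\le h(X)+h(X')+h(X\cap X').
\end{equation}
For joins we have $b(X*X')=b(X)b(X')$. A point and $S^0$ both have $b=1/2$. In particular, joining $K$ with a simplex does not change $\psi(K)$.

\begin{lem}\label{l:conn}
Let $\kappa=2+\log_2\psi(K)$. Any two facets of $K$ are joined by a sequence of facets in which consecutive members share at least $n-\kappa$ vertices. In particular, every facet has at least $n-\kappa$ vertices.
\end{lem}

\begin{proof}
For $v\notin J$, the Mayer--Vietoris sequence gives $h((\lk v)_J)\le h(K_J)+h(K_{J\cup\{v\}})$. So $b(\lk v)\le2b(K)$, as in \cite{u,dy2}, and by induction $b(\lk\tau)\le2^{|\tau|}b(K)$ for each face $\tau$.

Divide the facets into two nonempty families, generating subcomplexes $K_1$ and $K_2$. Let $\tau$ be a maximal face of $K_1\cap K_2$. It is a facet of neither $K_i$, so its links in $K_1$ and $K_2$ have nonempty vertex sets. These sets are disjoint by maximality. With probability at least $1/4$ the set $J$ meets both, and then $(\lk\tau)_J$ is disconnected. Thus $\psi(K)\geq2^{n-|\tau|-2}$, that is, $|\tau|\geq n-\kappa$. Since the division was arbitrary, the lemma follows.
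\end{proof}

\subsection{Fourier expansion}
Regard $2^{[m]}$ as a vector space over $\Z/2\Z$ under symmetric difference $\triangle$. The characters $\chi_S(J)=(-1)^{|S\cap J|}$ are an orthonormal basis for the functions on it. A function has \emph{degree at most $d$} if it is a combination of the $\chi_S$ with $|S|\le d$. Write $\|g\|_p=(\E|g|^p)^{1/p}$. A real function $g$ of degree at most $d$ satisfies the hypercontractive inequalities \cite[Theorems 9.21 and 9.22]{od}
\begin{equation}\label{e:hyper}
\|g\|_p\le(p-1)^{d/2}\|g\|_2\quad(p\geq2),\qquad\qquad\|g\|_2\le e^d\|g\|_1.
\end{equation}

From now on $f=\Mob_K$ and $\varphi=\varphi(K)=2^n\|f\|_1$. We set
$$F(S)=2^n\,\E[f\chi_S],\qquad\Sigma=\{S\mid F(S)\neq0\}.$$

\begin{lem}\label{l:spec}
\begin{enumerate}
\item $F$ is integer-valued, $|F|\le\varphi$, and $\Sigma\subseteq K$. Every facet lies in $\Sigma$. In particular $\varphi\geq1$.
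\item If $A\subseteq T\in K$, then $S\cap T=A$ for some $S\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Expanding $f=\sum_{\tau\in K}\prod_{v\in\tau}\frac12(\chi_{\{v\}}-1)$ gives
$$F(S)=\sum_{S\subseteq\tau\in K}(-1)^{|\tau|-|S|}2^{n-|\tau|}.$$
Together with the definition of $F$, this proves (1). On the subsets of $T$, the function $f$ is the indicator function of $\emptyset$, which equals $2^{-|T|}\sum_{A\subseteq T}\chi_A$. Comparing coefficients gives $\sum_{S\cap T=A}F(S)=2^{n-|T|}\neq0$, whence (2).
\end{proof}

\section{Lower bounds for the M\"obius transform and the Betti numbers}\label{s3}

\subsection{An estimate by Riesz products}
For $N\subseteq[m]$ let $d(N)$ be the largest size of a face contained in $N$. The next proposition is an analogue of the bound of Nisan and Szegedy \cite{ns} on the number of variables of a Boolean function of given degree. Lowering the degree by removing disjoint large monomials is a device used in \cite{chs}. We count these monomials by testing $f$ against a Riesz product.

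\begin{prop}\label{p:riesz}
Let $x=10^5\varphi$. Then $|N|\le8x\,d(N)+8x^2$ for every $N\subseteq[m]$.
\end{prop}

\begin{proof}
Let $N\neq\emptyset$ and $d=d(N)\geq1$. It suffices to find $N'\subseteq N$ with
\begin{equation}\label{e:step}
d(N')\le\tfrac78d,\qquad|N\setminus N'|\le xd+x^2/d.
\end{equation}
Indeed, we can then repeat the step until no vertex is left. The successive positive values of $d$ have sum at most $8d(N)$, and their reciprocals have sum at most $8$.

Put $N_1=N$. As long as $d(N_k)>\frac78d$, choose a largest face $T_k\subseteq N_k$ and put $N_{k+1}=N_k\setminus T_k$. This produces disjoint faces $T_1,\dots,T_\nu$, and we take $N'=N_{\nu+1}$. We have to bound $\nu d$.

\smallskip
\emph{Step 1: choice of characters.}
Consider the pairs $(k,A)$ with $A\subseteq T_k$, $|T_k\setminus A|\le2$ and $|A|>\frac34d$. For each $k$ there are at most $d^2$ of them. There are also at least $d^2/256$: for $d\le16$ take $A=T_k$, and for $d>16$ the last condition is automatic.

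For each pair, use Lemma~\ref{l:spec} to choose $S_{k,A}\in\Sigma$ with $S_{k,A}\cap T_k=A$. The face $S_{k,A}\cap N_k$ has at most $|T_k|$ vertices, so $S_{k,A}$ meets at most two of the $T_l$ with $l>k$.

Given $I\subseteq[\nu]$, \emph{retain} the pair $(k,A)$ if $k\in I$ and $S_{k,A}$ misses every $T_l$ with $l\in I$, $l>k$. A uniformly random $I$ retains each pair with probability at least $1/8$. Fix an $I$ that retains at least $\nu d^2/2048$ pairs, and define
$$g_k=\sum_{A:\ (k,A)\text{ retained}}\sgn F(S_{k,A})\,\chi_{S_{k,A}},\qquad
G=\prod_{k\in I}\big(1+\sqrt{-1}\,\theta g_k\big),$$
where $\theta=1/(5d\max\{d,\sqrt\nu\})$.

\smallskip
\emph{Step 2: the pairing with $f$.}
Each set $S_{k,A}\cap N$ consists of $A$ and fewer than $d/4$ further vertices. So the symmetric difference of $i\geq2$ sets $S_{k,A}$ with distinct indices $k$ has more than $i(\frac34d-\frac14d)\geq d$ vertices in $N$. It is therefore not a face, and its character is orthogonal to $f$. Only the constant and linear terms of $G$ contribute to $\E[fG]$. Since $|F|\geq1$ on $\Sigma$, we get
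\begin{equation}\label{e:pair}
2^n\,\mathrm{Im}\,\E[fG]\geq\theta\nu d^2/2048.
\end{equation}

\smallskip
\emph{Step 3: the size of $G$.}
Fix the part of $J$ outside $\bigcup_{k\in I}T_k$. In this step all norms refer to the remaining variables, in which $f$ has degree at most $d$.

When the variables outside $T_k$ are fixed, $\chi_{T_k}g_k$ has degree at most $2$ and $L^2$-norm at most $d$. Let $u=4ed^3\theta^2$, and note that $du<1/2$. Averaging over the variables of $T_k$ and using \eqref{e:hyper}, we find
$$\E_{T_k}(1+\theta^2g_k^2)^d\le1+\sum_{i=1}^d\Big(\frac{ed}{i}\Big)^i\theta^{2i}(2id)^{2i}
=1+\sum_{i=1}^d(iu)^i\le1+u\sum_{i\ge1}\frac{i}{2^{i-1}}=1+4u.$$
The function $g_k$ does not involve the variables of $T_l$ for $l\in I$, $l>k$. So we may average over the blocks $T_k$ in decreasing order of $k$, and obtain
$$\|G\|_{2d}\le(1+4u)^{\nu/(2d)}\le\exp(8e\nu d^2\theta^2)\le e.$$
H\"older's inequality and \eqref{e:hyper} give
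$$\|f\|_{2d/(2d-1)}\le\|f\|_1^{1-1/d}\|f\|_2^{1/d}\le e\|f\|_1.$$
Hence $\|fG\|_1\le e^2\|f\|_1$.

\smallskip
Now average over the fixed part of $J$ and compare with \eqref{e:pair}. The result is $\theta\nu d^2\le2048e^2\varphi$. As $5\cdot2048e^2<10^5$, it follows that $\nu d\le x\max\{d,\sqrt\nu\}$. Thus $\nu d\le xd$ or $\nu d\le x^2/d$, which proves \eqref{e:step}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:order}]
Take $N=[m]$. If we had $x<\frac1{10}\min\{m/n,\sqrt m\}$, the proposition would give $m\le0.88m$. So $\varphi\geq10^{-6}\min\{m/n,\sqrt m\}$, and \eqref{e:phipsi} applies.
\end{proof}

\subsection{The $L^2$-norm of the M\"obius transform}
To reach the optimal constant we need to know that $f$ is not concentrated on a very small set. We use the following result from additive combinatorics.

\begin{thm}\label{t:pfr}
There is an absolute constant $C$ with the following property. Let $\Omega\subseteq(\Z/2\Z)^m$ be nonempty, let $\lambda\geq1$, and suppose that at least $|\Omega|^3/\lambda$ quadruples in $\Omega^4$ have sum zero. Then some affine subspace $Q$ satisfies $|Q|\le|\Omega|$ and $|Q\cap\Omega|\geq(2\lambda)^{-C}|\Omega|$.
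\end{thm}

This combines two theorems. The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{tv} provides $\Omega'\subseteq\Omega$ with $|\Omega'|\geq|\Omega|/\lambda'$ and $|\Omega'+\Omega'|\le\lambda'|\Omega'|$, where $\lambda'=(2\lambda)^{O(1)}$. By the theorem of Gowers, Green, Manners and Tao \cite{ggmt}, such a set is covered by at most $2(\lambda')^{12}$ cosets of a subspace of size at most $|\Omega'|$.

\begin{lem}\label{l:L2}
If $\varphi\le n$, then $\|f\|_2^2\le2^{-n+O(\sqrt n\log 2n)}$.
\end{lem}

\begin{proof}
We first pass to an affine subspace, in the spirit of Green and Sanders \cite{gs}. We then use the Chebyshev approximation to the indicator function of a point, as in \cite{ns}.

The function $g=2^nf=\sum_SF(S)\chi_S$ has $\E|g|=\varphi$ and $\E g^2\geq|\Sigma|$. By H\"older's inequality, $\E g^4\geq|\Sigma|^3/\varphi^2$. On the other hand, $\E g^4$ is at most $\varphi^4$ times the number of quadruples in $\Sigma^4$ with sum zero. So Theorem~\ref{t:pfr} gives an affine subspace $Q$, of dimension $D$ say, with
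$$|Q|\le|\Sigma|,\qquad|Q\cap\Sigma|\geq\delta|\Sigma|,\qquad\delta=(2\varphi^6)^{-C}.$$

Choose $B\subseteq[m]$ with $|B|=D$ such that $S\mapsto S\cap B$ is a bijection $Q\to2^B$. Use it to transport $F|_Q$ to a function $F'$ on $2^B$, and write $F'=\sum_{I\subseteq B}a_I\chi_I$. We have $F=2^{n-m}\sum_Jf(J)\chi_J$, and each $\chi_J|_Q$ is transported to a character up to sign. Hence $\sum|a_I|\le\varphi$. Also $\sum a_I^2\geq|Q\cap\Sigma|/|Q|\geq\delta$. Therefore $|a_{I_0}|\geq\delta/\varphi$ for some $I_0$.

Since $F'$ vanishes on sets with more than $n$ elements, the function $I\mapsto a_I$ has degree at most $n$. Suppose that $t=D-n-1$ is positive. Let $p(z)$ be the Chebyshev polynomial of degree $t$ evaluated at $1+2(1-z)/D$. Then $|p|\le1$ on $[1,D]$, while
$$p(0)\geq\tfrac12(1+2/\sqrt D)^t\geq\tfrac12e^{t/\sqrt D}.$$
The function $I\mapsto\chi_B(I)\,p(|I\triangle I_0|)$ involves only characters $\chi_S$ with $|S|\geq D-t>n$, so it is orthogonal to $I\mapsto a_I$. This gives $|a_{I_0}|\,p(0)\le\varphi$, and hence $t\le\sqrt D\log(2\varphi^2/\delta)$.

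In all cases, then, $D\le n+O(\sqrt n\log2n)$. Finally $\|f\|_2^2\le4^{-n}\varphi^2|\Sigma|\le4^{-n}\varphi^22^D/\delta$.
\end{proof}

\subsection{The asymptotic lower bound}
For $T\subseteq[m]$, a \emph{$T$-fibre} is a set of the form $\{J\triangle A\mid A\subseteq T\}$. The idea is that each facet accounts for about $2^{m-n}$ points of $\supp f$, while a typical point cannot be shared by facets covering many more than $2n$ vertices.

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:asymp}]
Let $m/n^2\to0$. Then $n\to\infty$, since $m\geq n$. We may assume that $\psi=\psi(K)\le m/n\le n$. Thus $\varphi\le n$, and $\kappa=O(\log n)$ in Lemma~\ref{l:conn}. Fix an integer $t\geq2$.

\smallskip
\emph{Step 1: choice of facets.}
Let $\sigma_0$ be a facet. Suppose that $\sigma_0,\dots,\sigma_{k-1}$ have been chosen, and let $N_k$ be the set of vertices that they do not cover. If some facet has at least $n/t$ vertices in $N_k$, join $\sigma_0$ to it as in Lemma~\ref{l:conn}. Let $\sigma_k$ be the first member of this sequence with at least $n/t$ vertices in $N_k$. Then
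$$n/t\le|\sigma_k\cap N_k|\le n/t+\kappa.$$
The process ends with some $\sigma_\nu$, and then $d(N_{\nu+1})<n/t$. By Proposition~\ref{p:riesz},
\begin{equation}\label{e:count}
m-n\le\nu\Big(\frac nt+\kappa\Big)+8\cdot10^5\,\frac{\psi n}{t}+8\cdot10^{10}\psi^2.
\end{equation}

\smallskip
\emph{Step 2: the points belonging to a facet.}
Let $X_k$ be the set of $J\in\supp f$ whose $\sigma_k$-fibre contains at most $n^2$ points of $\supp f$. Since $\sigma_k$ is a maximal member of $\Sigma$, the restriction of $f$ to any $\sigma_k$-fibre has a nonzero coefficient at $\chi_{\sigma_k}$. So every such fibre meets $\supp f$. There are at least $2^{m-n}$ fibres, and $|\supp f|\le\psi2^{m-n}\le n2^{m-n}$. Consequently
\begin{equation}\label{e:Xk}
|X_k|\geq(1-1/n)\,2^{m-n}.
\end{equation}

\smallskip
\emph{Step 3: few points lie in $t+3$ of the sets $X_k$.}
Let $k_1<\dots<k_{t+3}$ and $X=\bigcap_iX_{k_i}$. Put $T_1=\sigma_{k_1}$ and $T_i=\sigma_{k_i}\cap N_{k_i}$ for $i>1$. These sets are disjoint. For large $n$ each has size at least $n/t$, and
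$$\sum_i|T_i|\geq n-\kappa+(t+2)n/t\geq(2+1/t)\,n.$$
Call $A\subseteq T_i$ \emph{small} if $|A|\le|T_i|/(2+1/t)$. For every $S$ with $|S|\le n$, some $S\cap T_i$ is small. By the binomial tail bound, the proportion of subsets of $T_i$ that are small is at most $e^{-cn}$, with $c=c(t)>0$.

Let $g$ be $\sgn f$ on $X$ and zero elsewhere. It has at most $n^2$ nonzero values on each $T_i$-fibre. By Cauchy--Schwarz, the square of each Fourier coefficient of $g$ on that fibre is at most $n^22^{-|T_i|}$ times the mean of $g^2$ on the fibre. Summing over the small subsets and averaging over the fibres gives
$$\sum_{S:\ S\cap T_i\text{ small}}\E[g\chi_S]^2\le n^2e^{-cn}\|g\|_2^2.$$
As $f$ is integer-valued and has degree at most $n$, we deduce that
$$\|g\|_2^2\le\E[fg]\le\|f\|_2\,\big((t+3)n^2e^{-cn}\big)^{1/2}\|g\|_2.$$
By Lemma~\ref{l:L2}, $|X|=2^m\|g\|_2^2\le e^{-cn/2}2^{m-n}$ for large $n$.

\smallskip
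\emph{Step 4: double counting.}
Since $\nu\le m\le n^2$, Step 3 shows that
$$\sum_{k=1}^\nu|X_k|\le(t+2)|\supp f|+\nu^{t+4}e^{-cn/2}2^{m-n}\le\big((t+2)\psi+o(1)\big)2^{m-n}.$$
With \eqref{e:Xk} and $\psi\geq1$, this gives $\nu\le(t+3)\psi$ for large $n$. Substituting in \eqref{e:count} and using $\psi/n\le m/n^2\to0$, we get
$$m-n\le\psi n\Big(1+\frac{3+8\cdot10^5}{t}+o(1)\Big).$$
As $t$ is arbitrary, $\psi\geq(1-o(1))(m-n)/n$.
\end{proof}

\subsection{Fixed dimension}

\begin{proof}[Proof of Theorem~\ref{t:range}(1)]
Let $a_i$ be the number of faces with $i$ vertices. Put $R_{n+1}=1$ and $R_i=2^{i+1+(i+1)R_{i+1}}$ for $i=n,\dots,1$. If $m\le R_1$, the bound $b(K)\geq2^{-n}$ suffices. Otherwise let $i\in[n]$ be the largest index with $a_i>R_i\max_{l<i}a_l$. Then $a_i\geq m$ and $a_{i+1}\le R_{i+1}a_i$.

A face with $i$ vertices whose link has $s$ vertices is a facet of $K_J$ with probability $2^{-i-s}$. The mean of $s$ over these faces is at most $(i+1)R_{i+1}$. By convexity, the expected number of facets of $K_J$ with $i$ vertices is at least $2a_i/R_i$. Among the chains supported on these facets, the cycles have codimension at most $a_{i-1}<a_i/R_i$, and no nonzero one is a boundary. Hence $b(K)\geq a_i/R_i\geq m/R_1$.
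\end{proof}

\section{Moment-angle complexes with small cohomology}\label{s4}

\subsection{Two examples}
A simplex $\sigma$ is the join of its vertices. To \emph{double} a vertex means to replace that factor by $S^0$, thereby adding one new vertex. Any complex obtained by doubling some vertices of $\sigma$ contains $\sigma$ and has $b=2^{-|\sigma|}$.

\begin{example}
Let $|\sigma|=n<m$. Take $s=\lceil m/n\rceil-1$ complexes obtained from $\sigma$ by doubling, with $m-n$ new vertices in total, and glue them along $\sigma$. By \eqref{e:mv}, the result has $\psi\le2s-1\le2m/n$. For $m=n$, the simplex has $\psi=1$.
\end{example}

\begin{example}
Let $n\geq2$ and $m'=m-n+2\geq5$. A $4$-regular graph on $m'$ vertices has M\"obius transform
$$1-\frac12\sum_{\text{vertices }v}\chi_{\{v\}}+\frac14\sum_{\text{edges }\tau}\chi_\tau,$$
whose mean square is $1+3m'/8$. Its join with a simplex on $n-2$ vertices therefore has $\varphi\le4\sqrt{1+3m'/8}\le4\sqrt m$.
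\end{example}

The second example is available whenever $m>n^2\geq4$. This completes the proof of Theorem~\ref{t:order}.

\subsection{Thickened graphs}
In the first example, about half of the estimate comes from sets $J$ for which the pieces fall apart. We shall remove this cost by placing the pieces along the edges of a graph and coning off random cycles. Breaking a path then merely removes some of the cones from play, and their number is chosen to allow for the loss. The principle is that of a random linear code on an erasure channel.

Let $q$ be a large integer, and let
$$j=8q,\qquad L=2^{7q},\qquad2^{4q}\le R\le2^{4q+13}.$$
An integer $\ell$ with $1\le\ell\le2jR$ will be chosen below. Define a directed graph $\Gamma$ as follows. Take vertices $u_0,\dots,u_\ell$. Join $u_{i-1}$ to $u_i$ by two paths of length two, forming the $i$-th \emph{diamond}. Join $u_\ell$ to $u_0$ by $R$ paths of length $L$, called \emph{strands}. All these paths are internally disjoint. An edge is \emph{outer} if it lies in a diamond or is the first or last edge of a strand, and \emph{inner} otherwise.

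To each vertex $u$ of $\Gamma$ assign the \emph{layer} $\{u\}\times[j]$. Given an edge $e=(u,u')$ and an ordering $\pi$ of $[j]$, list the layer of $u$ and then that of $u'$, each in the order $\pi$. For the integer $w$ specified next, let $T_{e,\pi}$ be the complex generated by the sets of $w+1$ consecutive terms of this list. A set of $w$ consecutive terms is a \emph{$\pi$-window} of $e$. We treat two cases at once, each with two orderings $\pi_1,\pi_2$.

\smallskip
\noindent\emph{Case I.} Here $w=j$, both orderings are the natural one, and $Y_e=T_{e,\pi_1}$.

\smallskip
\noindent\emph{Case II.} Here $w=j-2$, the ordering $\pi_1$ is the natural one, and $\pi_2$ is $\frac j2+1,\dots,j,1,\dots,\frac j2$. Let $D_e$ be the join of the $j$ copies $\{(u,i),(u',i)\}$ of $S^0$. It contains both complexes $T_{e,\pi_1}$ and $T_{e,\pi_2}$. Put $Y_e=z_e*D_e$ with a new vertex $z_e$. By convention, \emph{the vertices $z_e$ always belong to $J$}.

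\smallskip
Let $Y=\bigcup_eY_e$. In both cases every layer is a face, and two pieces $Y_e$ meet in at most one layer.

For each strand take $2j$ new vertices $y$. Give $j$ of them the ordering $\pi_y=\pi_1$ and the others $\pi_y=\pi_2$. A vector $\varepsilon_y\in\{0,1\}^\ell$ selects one side of each diamond, and so completes the strand of $y$ to a directed cycle $c_y$. Set
$$T_y=\bigcup_{e\in c_y}T_{e,\pi_y},\qquad X=Y\cup\bigcup_y\,y*T_y.$$

\begin{lem}\label{l:window}
In Case II, let $W_i$ be a $\pi_i$-window on a given strand, for $i=1,2$. If $W_1\cup W_2$ contains no layer, then $|W_1\cup W_2|\geq w+q$.
\end{lem}

\begin{proof}
Suppose that $W_1$ has at least $q$ vertices in each of two layers. Then it contains the last $q$ vertices of one layer and the first $q$ of the next. In the order $\pi_2$ these two sets are more than $j$ apart, so $W_2$ misses one of them, as required. The same argument applies with $W_1$ and $W_2$ exchanged.

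Otherwise each $W_i$ has more than $w-q$ vertices in one layer. If the two layers differ, then $|W_1\setminus W_2|>w-2q\geq q$. If they coincide, each $W_i$ omits at most $q+1\le j/4$ vertices of that layer, so it contains the middle half of the layer in the order $\pi_i$. These two halves are complementary, contrary to the hypothesis.
\end{proof}

\begin{prop}\label{p:code}
In either case, $\ell$ and the $\varepsilon_y$ can be chosen so that $\E\,h(X_J)=O(q^34^q)$.
\end{prop}

\begin{proof}
Call a window \emph{void} if it misses $J$. Let $V$ be the number of void windows of outer edges. Let $Z_a$ be the number of pairs of disjoint void windows on the strand $a$, and let $Z=\sum_aZ_a$. Each edge has $O(j)$ windows, so
\begin{equation}\label{e:VZ}
\E V=O(j^2R2^{-j})=O(q^22^{-4q}),\qquad\E Z=O(Rj^2L^24^{-j})=O(q^24^q).
\end{equation}

Call $y$ \emph{active} if $y\in J$ and no inner edge of its strand has a void $\pi_y$-window. Let $P$ be the number of active vertices, and $Q$ the number of strands that have one. Then $P-Q$ is a sum of $R$ independent variables with values in $[0,2j]$, and its distribution does not depend on $\ell$ or the $\varepsilon_y$. Choose $\ell=\lceil\E(P-Q)\rceil$. Then
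\begin{equation}\label{e:balance}
\E|P-Q-\ell|\le2j\sqrt R+1=O(q4^q).
\end{equation}
Choose the $\varepsilon_y$ independently and uniformly. It suffices to prove the bound on average over this choice.

\smallskip
\emph{Step 1: the pieces.}
Number the vertices of $T_y$ in their cyclic order. Then $(T_y)_J$ is the nerve of the arcs $[i,i+w]$ with $i\in J$. It is homotopy equivalent to a circle if $c_y$ has no void $\pi_y$-window. Otherwise, unless it is empty, it has some number $\gamma\geq1$ of contractible components, and the gaps between them contain $\gamma$ disjoint void windows.

Let $G_a$ be the union of the $Y_e$ along the strand $a$. Unless it is empty, $(G_a)_J$ has some number $\gamma+1$ of contractible components, separated by $\gamma$ disjoint void windows. In Case I this follows by the same nerve argument. In Case II it holds because $(G_a)_J$ is a chain of cones, broken exactly at the interior layers that miss $J$.

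Note that $\gamma$ disjoint void windows on the strand $a$ force $\gamma-1\le\binom\gamma2\le Z_a$. Finally, the exact sequence of the pair $(X_J,Y_J)$ gives
\begin{equation}\label{e:rank}
h(X_J)=h(Y_J)+\sum_{y\in J}h((T_y)_J)-2\rho,
\end{equation}
where $\rho$ is the rank of $\bigoplus_{y\in J}\widetilde H_*((T_y)_J)\to\widetilde H_*(Y_J)$.

\smallskip
\emph{Step 2: the case $V\geq1$.}
Step 1 gives $h((G_a)_J)\le1+Z_a$, and $h((T_y)_J)\le1+V+Z_a$ for $y$ on the strand $a$. Also $h((Y_e)_J)\le1$ for every edge. Assemble $Y$ from the $4\ell$ pieces of the diamonds and the $R$ complexes $G_a$. Each meets its predecessors in at most two disjoint simplices, so \eqref{e:mv} gives $h(Y_J)\le8\ell+2R+Z$. By \eqref{e:rank}, $h(X_J)=O(jRV+jZ)$. By \eqref{e:VZ}, this case contributes $O(q^34^q)$ to the expectation.

\smallskip
\emph{Step 3: the case $V=0$.}
Now, for every outer edge $e$, both layers meet $J$ and $(Y_e)_J$ is contractible. So the part of $Y_J$ over the diamonds is homotopy equivalent to a wedge of $\ell$ circles. Attaching $(G_a)_J$ adds one circle if it is connected. If it has $\gamma+1\geq2$ components, it adds $\gamma-1\le Z_a$ contractible components. Let $U$ be the number of strands without an active vertex for which $(G_a)_J$ is connected. Then
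$$h(Y_J)\le\ell+Q+U+Z,\qquad\sum_{y\in J}h((T_y)_J)\le P+2jZ.$$

There is a simplicial map $Y\to\Gamma$ sending $(u,i)$ to $u$ and $z_e$ to an end of $e$. For active $y$ it carries a generator of $H_1((T_y)_J)$ to $\pm c_y$. Choose one active vertex $y_a$ on each strand $a$ that has one. Then $\rho\geq Q+\rho'$, where $\rho'$ is the rank in $\kk^\ell$ of the $P-Q$ vectors $\varepsilon_y-\varepsilon_{y_a}$ belonging to the other active vertices.

Fix $J$ and the $\varepsilon_{y_a}$. These vectors are then independent, and each is uniform on a translate of $\{0,1\}^\ell$. Such a vector lies in a given subspace of codimension $s$ with probability at most $2^{-s}$, since on that subspace some $s$ coordinates are determined by the others. So the $i$-th vector, for $i\le\ell$, lies in the span of its predecessors with probability at most $2^{-(\ell-i+1)}$. The mean of $\rho'$ is therefore at least $\min\{P-Q,\ell\}-1$. By \eqref{e:rank}, the mean of $h(X_J)$ over the $\varepsilon_y$ is at most
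\begin{equation}\label{e:good}
|P-Q-\ell|+2+U+(2j+1)Z.
\end{equation}

It remains to bound $U$. If, for one of the two orderings, a strand has no void window on its inner edges, then it lacks an active vertex with probability at most $2^{-j}$. Suppose instead that its inner edges have void windows $W_1,W_2$ for both orderings. In Case I, $(G_a)_J$ is then disconnected. In Case II, connectedness implies that $W_1\cup W_2$ contains no layer. So either $Z_a\geq1$, or $W_1$ meets $W_2$ and $|W_1\cup W_2|\geq w+q$ by Lemma~\ref{l:window}. A strand has $O(j^2L)$ pairs of windows that meet. Hence $U$ contributes at most
$$R2^{-j}+\E Z+O(Rj^2L2^{-j-q})=O(q^24^q)$$
to the expectation. Together with \eqref{e:VZ}, \eqref{e:balance} and \eqref{e:good}, this finishes the proof.
\end{proof}

\subsection{The upper bounds}\label{ss:upper}

\begin{proof}[Proof of Theorem~\ref{t:range}(2)]
Take $X$ as in Case I of Proposition~\ref{p:code}, with $R=2^{4q}$. It has $m_0\geq2^{11q}$ vertices, and its largest faces have $j+2$ vertices. So $\psi(X)=O(q^32^{10q})$. Let $n=\lceil(2m_0)^{1/12}\rceil$, and let $K$ be the join of $X$ with a simplex on $n-j-2$ vertices. Then $m\le2m_0\le n^{12}$ and $\psi(K)=\psi(X)$. But $m/n$ is at least a constant times $m_0^{11/12}\geq2^{10q+q/12}$. Thus $\psi(K)=o(m/n)$ as $q\to\infty$.
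\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:asymp}]
Let $m/n\to\infty$ with $m\le n^2$. Define $q$ by $2^{11q}\le m/n<2^{11q+11}$, so that $q\to\infty$ and $2^j\le n$. Take $X$ as in Case II of Proposition~\ref{p:code}, with $R=\lceil m/((n-j)L)\rceil$. The number $E=RL+4\ell$ of edges of $\Gamma$ satisfies
$$m/(n-j)\le E\le(1+o(1))\,m/n.$$
Let $D$ be obtained from $X$ by deleting the $z_e$. It has $O(jm/n)=o(m)$ vertices, and its largest faces have $j$ vertices.

Let $\sigma$ be a simplex on $n-j$ further vertices. For each edge $e$, form $C_e$ by doubling $p_e$ vertices of $\sigma$, using different new vertices for different edges. Put
$$K=(\sigma*D)\cup\bigcup_e\,(C_e*D_e).$$
This complex has dimension $n-1$. By the estimates above, we can choose the $p_e$ with $n/2\le p_e\le n-j$ so that $K$ has exactly $m$ vertices. Each $C_e*D_e$ meets the union of the other parts in $\sigma*D_e$.

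If $J$ meets $\sigma$, then $(\sigma*D)_J$ and all $(\sigma*D_e)_J$ are cones. So \eqref{e:mv} gives $h(K_J)\le\sum_eh((C_e*D_e)_J)$. This case contributes at most $E2^{-n}$ to $b(K)$.

With probability $2^{j-n}$ the set $J$ misses $\sigma$. Then each $(C_e)_J$ is a simplex, which is empty with probability at most $2^{-n/2}$. If none is empty, $K_J$ is homotopy equivalent to $X_J$. Each empty one removes a cone over $(D_e)_J$, which changes $h$ by at most $h((D_e)_J)\le1$. Altogether
$$\psi(K)\le E+2^j\big(O(q^34^q)+E2^{-n/2}\big)=(1+o(1))\,m/n,$$
because $q^32^{10q}=o(m/n)$.
\end{proof}

\section{Application to group actions}\label{s5}

\begin{proof}[Proof of Theorem~\ref{t:action}]
A face with $n$ vertices gives a point of $\ZK$ (resp.\ $\R\ZK$) whose isotropy group has rank $n$. A freely acting subgroup meets it trivially, so $r\le m-n$, as in \cite[Lemma 5.1]{cl}. The inequalities now follow from Lemma~\ref{l:spec}(1) and Theorems~\ref{t:order} and~\ref{t:asymp}.

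For the last assertion, take the complex $K$ built at the end of Subsection~\ref{ss:upper}. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\Z^n$. Send each vertex $(u,i)$ to $\mathbf e_i$ and each $y$ to $\mathbf e_1+\dots+\mathbf e_j$. Send the $i$-th vertex of $\sigma$ and all its doubles to $\mathbf e_{j+i}$. A face of $T_y$ has at most $j-1$ vertices, with distinct second coordinates. So every face of $K$ is sent bijectively to part of a basis. The kernel of the induced map $T^m\to T^n$ is therefore a subtorus of rank $m-n$ that meets every isotropy group trivially. Reduction modulo $2$ gives the same conclusion for $\R\ZK$. For these actions $\beta(K)=(1+o(1))\frac rn2^r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:all}]
An orbit of an almost free $T^r$-action is an embedded $r$-dimensional torus, so $r\le\dim\ZK=m+n$. The hypothesis gives $m/n\geq\sqrt m\geq10^64^n$. By Theorem~\ref{t:order}, $\beta(K)\geq4^n2^{m-n}=2^{m+n}\geq2^r$.
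\end{proof}

\end{document}
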